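\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hk}{\widehat\kappa}
\newcommand{\bt}{\bm\theta}
\newcommand{\hbt}{\widehat{\bm\theta}}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\bxi}{\bm\xi}
\newcommand{\ba}{{\bm a}}\newcommand{\bb}{{\bm b}}\newcommand{\bd}{{\bm d}}
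\newcommand{\be}{{\bm e}}\newcommand{\bg}{{\bm g}}\newcommand{\bh}{{\bm h}}
\newcommand{\bs}{{\bm s}}\newcommand{\bv}{{\bm v}}\newcommand{\bw}{{\bm w}}
\newcommand{\bx}{{\bm x}}\newcommand{\by}{{\bm y}}\newcommand{\bz}{{\bm z}}
\newcommand{\bD}{{\bm D}}\newcommand{\bG}{{\bm G}}\newcommand{\bH}{{\bm H}}
\newcommand{\bI}{{\bm I}}\newcommand{\bM}{{\bm M}}\newcommand{\bW}{{\bm W}}
\newcommand{\bX}{{\bm X}}\newcommand{\bZ}{{\bm Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\title{A short proof of universality for max-margin classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montanari, Ruan, Saeed and Sohn proved that, in the proportional regime, the
margin and the test error of the max-margin classifier are asymptotically
unchanged when the features are replaced by Gaussian vectors with matching
second moments. Their result covers nonlinear random features and features with
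independent subgaussian entries. We give a short, self-contained proof of both
statements in both models.

The proof rests on two deterministic inequalities from convex duality. One
bounds each coordinate of the classifier through the dual problem with that
feature removed, and gives delocalization. The other shows that a unit vector
which nearly attains the margin on average is close to the classifier. A single
Lindeberg comparison then yields the margin and the test error together. We use
no earlier universality theorem, no Gaussian min-max inequality, and no
asymptotic formula for the Gaussian model.
\end{abstract}

\section{Introduction}
\subsection{Motivation and overview of results}

Let $\bD\in\R^{n\times p}$ be a matrix of features with rows $\bd_i$, and let
$\by\in\{\pm1\}^n$ be a vector of labels. The maximum margin is
\begin{equation}\label{eq:margin}
 \hk^{\bD}=\max_{\|\bt\|_2\le1}\ \min_{i\le n}\ y_i\ip{\bd_i}{\bt}\ \ge 0,
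\end{equation}
and the max-margin classifier $\hbt^{\bD}$ is a maximizer. Two questions arise
when $p$ and $n$ are comparable.
\begin{enumerate}
\item[{\sf Q1.}] \emph{How large is the margin?}
\item[{\sf Q2.}] \emph{How often does the classifier err on new data?}
\end{enumerate}
For Gaussian features both have exact asymptotic answers \cite{MRSY}. The main
result of Montanari, Ruan, Saeed and Sohn \cite[Theorems 1 and 2]{MRSS} is that
the answers stay the same for two non-Gaussian models:
\begin{enumerate}
\item[$(I)$] random features $\bx_i=\sigma(\bW\bz_i)$, where the $\bz_i$ are
Gaussian and $\bW$ is a random weight matrix;
\item[$(II)$] vectors $\bx_i$ with independent, centered, subgaussian entries.
\end{enumerate}
This paper gives a simpler proof of that result. The conclusions are those of
\cite{MRSS}, and the hypotheses are slightly weaker
(Remark~\ref{rem:compare}). The only outside facts we need are the textbook ones
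listed in Section~\ref{sec:prob}.

\subsection{Technical innovation}

Lindeberg's method compares averages over samples, whereas \eqref{eq:margin}
involves a minimum over samples. As in \cite{MRSS}, we therefore work with
\begin{equation}\label{eq:loss}
 L^{\bD}_t(\bt)=\frac1n\sum_{i=1}^n\big(t-y_i\ip{\bd_i}{\bt}\big)_+^2 ,
\end{equation}
and return to the margin by showing that the dual optimum has Euclidean norm
$O(n^{-1/2})$. That idea is due to \cite{MRSS}. Our proof differs in three
places.

\paragraph{Delocalization.}
The central limit theorem applies to $\ip{\bx_i}{\bt}$ when $\|\bt\|_\infty$ is
small. In \cite{MRSS} this property is proved twice. A leave-one-out argument
gives it for a ridge-regularized Huber problem. For $\hbt^{\bD}$ itself, it comes
from Gordon's inequality, the optimality conditions of an $\ell_4$-perturbed
Gaussian problem, and a transfer by universality. We instead test $\hbt^{\bD}$
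against the dual optimum $\bv$ of the problem without feature $j$. This gives
\[
 \hk^{\bD}\,|\widehat\theta^{\bD}_j|\le 2\,|\ip{\bv}{\bD\be_j}| .
\]
The right side is small because $\bv$ is short and depends on the column
$\bD\be_j$ only weakly.

\paragraph{Test error.}
The proof in \cite{MRSS} introduces two tilted optimization problems, shows that
their values are universal, and differentiates in the tilt. We use the inequality
\[
 \hk^{\bD}\,\ip{\hbt^{\bD}}{\bt}\ \ge\ t-C\,L_t^{\bD}(\bt)^{1/2},
\]
which controls the margin and the direction of the classifier at once. It then
suffices to compare the minima of \eqref{eq:loss} over sets on which the Gaussian
test error is nearly constant.

\paragraph{Comparison of minima.}
This step is taken in \cite{MRSS} from the general theorem of Montanari and Saeed
\cite{MS}, after a truncation of the loss. We prove it directly in
Section~\ref{sec:erm}. Jensen's inequality handles the quadratic growth of the
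loss, and the constraint set need not be convex.

\medskip
Section~\ref{sec:related} identifies the sources of the techniques.
Section~\ref{sec:main} states the theorems, and Section~\ref{sec:proofs} derives
them from four propositions. These are proved in
Sections~\ref{sec:rsc}--\ref{sec:test}, and two auxiliary lemmas are proved in
Appendix~\ref{sec:aux}.

\section{Further related work}\label{sec:related}

Gaussian equivalence for random features was proved by Hu and Lu \cite{HL} for
strongly convex objectives, and by Montanari and Saeed \cite{MS} for general
empirical risks over delocalized parameters. Neither result covers
\eqref{eq:margin} directly. Recent work treats quadratic scaling, where the
equivalence can fail \cite{WHLFM}, and ellipsoid fitting \cite{KS}. We know of no
proof of the theorems below other than that of \cite{MRSS}.

Several of our steps adapt known arguments.
\begin{itemize}
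\item The restricted strong convexity bound \eqref{eq:rsc} is
\cite[Lemma 1]{MRSS}, where it comes from a Kashin-type theorem. We reprove it by
the decoupling argument used for restricted isometries \cite{ALPT,V12}.
Inequality \eqref{eq:overlap} refines the lower bound on the margin in
\cite[Section 4.1]{MRSS} by retaining the factor $\ip{\hbt^{\bD}}{\bt}$.
\item The soft minimum over a net and the use of polynomial approximation come
from \cite{MS}. Exchanging one sample at a time in a free energy, with a
finite-dimensional central limit theorem as input, follows work on the Ising
perceptron by Talagrand \cite[Section 9.9]{Tal} and by Nakajima and Sun
\cite{NS}.
\item Locating a minimizer by comparing minima over restricted sets is a familiar
device; see \cite{TOH,MS,HS}.
\item Removing a feature to bound a coordinate is standard for strongly convex
objectives \cite{EK,HL,MRSS}. Here it is applied to the hard-margin dual.
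\item Our central limit theorem for random features is a characteristic function
version of Chatterjee's second-order Poincar\'e argument \cite{Cha}, whose
conclusion \cite{MRSS} uses for the same purpose.
\end{itemize}

\section{Main results}\label{sec:main}

We let $n\to\infty$, with $p/n$ (and $d/n$ in the first model) bounded away from
$0$ and $\infty$. The letters $c,C$ denote positive constants that do not depend
on $n$. The matrices $\bX$ and $\bG$ have rows $\bx_i$ and $\bg_i$, $i\le n$.

\subsection{Random features model and its Gaussian equivalent}

Let $\bW\in\R^{p\times d}$ have rows $\bw_j$ uniform on the unit sphere, and let
$\bz_i\sim\normal(0,\bI_d)$ and $\bh_i\sim\normal(0,\bI_p)$. All these vectors are
independent. Fix a unit vector $\bbeta^\star$. Given these variables, the labels
are independent, and $y_i=+1$ with probability $f(\ip{\bz_i}{\bbeta^\star})$. The
two sets of features are
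\[
 \bx_i=\sigma(\bW\bz_i),\qquad \bg_i=\mu_1\bW\bz_i+\mu_2\bh_i .
\]
Here $\sigma$ acts entrywise, $\mu_1=\E[G\sigma(G)]$ and
$\mu_2^2=\E[\sigma(G)^2]-\mu_1^2$, with $G\sim\normal(0,1)$.\footnote{The square
on $\mu_2$ is missing from the defining display in \cite{MRSS}. The covariance
formula there shows that this is the intended normalization.}

\begin{assumption}\label{ass:RF}
The activation $\sigma$ is nonlinear and twice differentiable, $\sigma'$ and
$\sigma''$ are bounded, and $\E\sigma(G)=\E\sigma''(G)=0$. The link
$f:\R\to[0,1]$ is continuous.
\end{assumption}
Nonlinearity means that $\mu_2>0$.

\subsection{Independent features model and its Gaussian equivalent}

Here the $\bx_i$ are i.i.d.\ with covariance $\bm\Sigma$, and the $\bg_i$ are
i.i.d.\ $\normal(0,\bm\Sigma)$. Fix a unit vector $\bt^\star$. Each
$\bD\in\{\bX,\bG\}$ has its own labels. They are independent given $\bD$, and
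$y_i=+1$ with probability $f(\ip{\bd_i}{\bt^\star})$. The two data sets may be
coupled in any way.

\begin{assumption}\label{ass:ind}
The entries $x_{ij}$ are independent and centered. For constants $c,\nu>0$, they
satisfy $\Var(x_{ij})\ge c$ and $\E e^{\lambda x_{ij}}\le e^{\nu^2\lambda^2/2}$ for
all $\lambda\in\R$. Moreover, $\|\bt^\star\|_\infty\to0$, and $f:\R\to[0,1]$ is
continuous.
\end{assumption}
The matrix $\bG$ then satisfies the same assumption.

\subsection{Universality theorems}

If $\hk^{\bD}>0$, then $\hbt^{\bD}$ is unique and has unit norm. Otherwise we take
any measurable maximizer. Write $\ba^{\bx}=y\bx$ and $\ba^{\bg}=y\bg$ for a fresh
feature vector multiplied by its label. The test errors are
\[
 R^{\bx}(\bt)=\P\big(\ip{\ba^{\bx}}{\bt}\le0\big),\quad
 R^{\bg}(\bt)=\P\big(\ip{\ba^{\bg}}{\bt}\le0\big),\quad
 R^{\bX}=R^{\bx}(\hbt^{\bX}),\quad R^{\bG}=R^{\bg}(\hbt^{\bG}).
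\]
The probabilities are over the fresh sample only, so $\bW$ is held fixed.

\begin{theorem}[Margin]\label{thm:margin}
Under Assumption~\ref{ass:RF} or Assumption~\ref{ass:ind},
$\E|\hk^{\bX}-\hk^{\bG}|\to0$. In particular,
$\E\psi(\hk^{\bX})-\E\psi(\hk^{\bG})\to0$ for every Lipschitz $\psi:\R\to\R$.
\end{theorem}

\begin{theorem}[Test error]\label{thm:test}
Under Assumption~\ref{ass:RF} or Assumption~\ref{ass:ind}, suppose that
\begin{equation}\label{eq:sep}
 \P(\hk^{\bG}\ge\kappa_0)\to1\quad\text{for some constant }\kappa_0>0 .
\end{equation}
Then $\E|R^{\bX}-R^{\bG}|\to0$. In particular,
$\E\psi(R^{\bX})-\E\psi(R^{\bG})\to0$ for every Lipschitz $\psi:\R\to\R$.
\end{theorem}

\begin{remark}\label{rem:compare}
These statements contain Theorems 1 and 2 of \cite{MRSS}. That paper takes the
dimension ratios to converge and $f$ to be pseudo-Lipschitz. In the second model
it also requires the empirical law of $(\Sigma_{jj},\sqrt p\,\theta^\star_j)_{j\le p}$
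to converge in Wasserstein-$2$ distance. This makes $p(\theta_j^\star)^2$ uniformly
integrable under the empirical law, so $\|\bt^\star\|_\infty\to0$. Finally, the
separable regime of \cite{MRSS} is the range above the threshold of \cite{MRSY},
in which $\hk^{\bG}$ converges in probability to a positive constant. This is a
special case of \eqref{eq:sep}.
\end{remark}

\section{Proofs of main results}\label{sec:proofs}

From now on $\bD$ is either $\bX$ or $\bG$, in either model, and $\by$ is its
vector of labels.

\subsection{Two inequalities from duality}

For $j\in[p]$, let $\bD_j$ be $\bD$ with its $j$th column set to zero, and let
$\bD_0=\bD$. For $\bs\in\{\pm1\}^n$, define
\[
 \Delta(\bs)=\big\{\bv\in\R^n:\ \|\bv\|_1=1,\ s_iv_i\ge0\text{ for all }i\big\},
 \qquad
 \bv^{j,\bs}\in\operatorname*{argmin}_{\bv\in\Delta(\bs)}\|\bD_j^{\sT}\bv\|_2 .
\]
We choose the minimizer of least Euclidean norm, so $\bv^{j,\bs}$ is a function of
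$\bD_j$ and $\bs$ alone. By the minimax theorem,
\begin{equation}\label{eq:dual}
 \hk^{\bD}=\max_{\|\bt\|_2\le1}\ \min_{\bv\in\Delta(\by)}\ip{\bv}{\bD\bt}
 =\|\bD^{\sT}\bv^{0,\by}\|_2
 \le\|\bD^{\sT}\by/n\|_2\le\|\bD\|_\op/\sqrt n .
\end{equation}

\begin{lemma}\label{lem:duality}
For all $\bt\in\R^p$, $t\ge0$ and $j\in[p]$,
\begin{align}
 \hk^{\bD}\,\ip{\hbt^{\bD}}{\bt}&\ge t-\sqrt n\,\|\bv^{0,\by}\|_2\,L_t^{\bD}(\bt)^{1/2},
 \label{eq:overlap}\\
 \hk^{\bD}\,|\widehat\theta^{\bD}_j|&\le2\,|\ip{\bv^{j,\by}}{\bD\be_j}| .
 \label{eq:coord}
\end{align}
\end{lemma}

\begin{proof}
We drop the superscript $\bD$. Every $\bv\in\Delta(\by)$ satisfies
$\ip{\bv}{\bD\hbt}\ge\hk$.

First take $\bv=\bv^{0,\by}$. Then
$\|\bD^{\sT}\bv-\hk\hbt\|_2^2\le\hk^2-2\hk^2+\hk^2=0$, and so
\[
 \hk\ip{\hbt}{\bt}=\ip{\bv}{\bD\bt}=\sum_i|v_i|\,y_i\ip{\bd_i}{\bt}
 \ge t-\sum_i|v_i|\big(t-y_i\ip{\bd_i}{\bt}\big)_+ .
\]
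The Cauchy--Schwarz inequality gives \eqref{eq:overlap}.

Next take $\bv=\bv^{j,\by}$. The vector $\bD_j^{\sT}\bv$ has $j$th coordinate zero,
and $\|\bD_j^{\sT}\bv\|_2\le\|\bD_j^{\sT}\bv^{0,\by}\|_2\le\hk$. Hence
\[
 \hk\le\ip{\bD_j^{\sT}\bv}{\hbt}+\widehat\theta_j\ip{\bv}{\bD\be_j}
 \le\hk\big(1-\widehat\theta_j^{\,2}\big)^{1/2}+|\widehat\theta_j|\,|\ip{\bv}{\bD\be_j}| .
\]
Since $\sqrt{1-x}\le1-x/2$, this gives \eqref{eq:coord}.
\end{proof}

\subsection{Probabilistic ingredients}\label{sec:prob}

Besides the inequalities of Hoeffding and Bernstein, we use four standard facts.
See \cite{BLM,V18} for the first three and \cite{BGH} for the last.
\begin{enumerate}
\item[{\sf (F1)}] If $\bz$ is standard Gaussian and $F$ is $L$-Lipschitz, then
$\E e^{\lambda(F(\bz)-\E F)}\le e^{\lambda^2L^2/2}$ for all $\lambda$. Thus
$\Var F\le L^2$ and $\P(|F-\E F|>u)\le2e^{-u^2/(2L^2)}$. The same holds for a uniform
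point on the unit sphere of $\R^d$, with $CL/\sqrt d$ in place of $L$ in the bounds.
\item[{\sf (F2)}] Every subset of the unit ball of $\R^k$ contains an $\eps$-net of
at most $(1+2/\eps)^k$ points. For any matrix $\bM$,
$\|\bM\|_\op\le2\max|\ip{\bv}{\bM\bv'}|$, where $\bv,\bv'$ range over $\frac14$-nets
of the two unit spheres.
\item[{\sf (F3)}] (Efron--Stein.) If $\Phi$ and $\Phi_1,\dots,\Phi_n$ are functions of
$n$ independent variables and $\Phi_i$ does not depend on the $i$th, then
$\Var\Phi\le\sum_i\E(\Phi-\Phi_i)^2$.
\item[{\sf (F4)}] Let $\bz,\bz'$ be independent standard Gaussian vectors, and put
$\bz_u=u\bz+\sqrt{1-u^2}\,\bz'$. If $F,H$ are $C^1$ and Lipschitz, then
$\Cov(F(\bz),H(\bz))=\int_0^1\E\ip{\nabla F(\bz_u)}{\nabla H(\bz)}\,{\rm d}u$.
\end{enumerate}

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with
probability $O(n^{-m})$ for every $m$. Intersections of polynomially many such
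events, with uniform bounds, also hold w.o.p.

In the random features model, let $\bZ,\bH$ have rows $\bz_i,\bh_i$. We treat $\bX$
and $\bG$ together by writing
\begin{equation}\label{eq:unified}
 \bd_i=\sigma_0(\bW\bz_i)+\mu\bh_i,\qquad
 (\sigma_0,\mu)=(\sigma,0)\ \text{ or }\ (u\mapsto\mu_1u,\ \mu_2).
\end{equation}
For a large constant $C_W$, let $\cW_n$ be the set of matrices with unit rows such
that
\[
 \|\bW\|_\op\le C_W,\qquad \max_{j\ne l}|\ip{\bw_j}{\bw_l}|\le d^{-2/5}.
\]
We check in Appendix~\ref{sec:bounds} that $\bW\in\cW_n$ and
$\|\bZ\|_\op\le C\sqrt n$ w.o.p.

\paragraph{Convention.}
In the random features model, every statement of this subsection except
Proposition~\ref{prop:deloc} is proved conditionally on $\bW$, uniformly over
$\bW\in\cW_n$. The samples are then i.i.d. Conclusions that hold w.o.p.\ or in
probability remain true without the conditioning.

\begin{lemma}[Norm bounds]\label{lem:bounds}
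There is a constant $K$ such that
\begin{equation}\label{eq:subg}
 \E e^{\ip{\bd_i}{\bt}}\le e^{K^2\|\bt\|_2^2/2}\qquad\text{for all }\bt\in\R^p,
\end{equation}
and the following event $\Omega$ holds w.o.p.: $\|\bD\|_\op\le K\sqrt n$, and every
row of every $\bD_j$, $0\le j\le p$, has squared norm at least $n/K$.
\end{lemma}

Let $\delta_n\to0$ be any deterministic positive sequence, and put
\[
 \cS_n=\{\bt\in\R^p:\ \|\bt\|_2=1,\ \|\bt\|_\infty\le\delta_n\}.
\]

\begin{lemma}[Central limit theorem]\label{lem:clt}
For every $k$ and every bounded continuous $\varphi:\R^k\to\R$,
\[
 \sup_{\bt_1,\dots,\bt_k\in\cS_n}
 \Big|\E\varphi\big((\ip{\ba^{\bx}}{\bt_l})_{l\le k}\big)
 -\E\varphi\big((\ip{\ba^{\bg}}{\bt_l})_{l\le k}\big)\Big|\to0 .
\]
\end{lemma}

These lemmas lead to the four propositions on which the theorems rest.

\begin{proposition}[Dual optima are short]\label{prop:dual}
There is a constant $C_0$ such that, w.o.p., $\|\bv^{j,\bs}\|_2\le C_0/\sqrt n$ for
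all $0\le j\le p$ and all $\bs\in\{\pm1\}^n$.
\end{proposition}

\begin{proposition}[Comparison of minima]\label{prop:erm}
Fix $t\ge0$. Let $S\subseteq\cS_n$ be a nonempty compact set, which may depend on $n$
and $\bW$ but not on the samples. Then $\min_SL_t^{\bX}-\min_SL_t^{\bG}\to0$ in
probability.
\end{proposition}

\begin{proposition}[Delocalization]\label{prop:deloc}
We have $\hk^{\bD}\|\hbt^{\bD}\|_\infty\to0$ in probability.
\end{proposition}

\begin{proposition}[Test error of a fixed vector]\label{prop:test}
We have $\sup_{\cS_n}|R^{\bx}-R^{\bg}|\to0$. Moreover,
$|R^{\bg}(\bt)-R^{\bg}(\bt')|\le C\|\bt-\bt'\|_2^{1/2}$ for all unit vectors $\bt,\bt'$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:margin}: Universality of the margin}

By Proposition~\ref{prop:deloc}, we can choose $\delta_n\to0$ so slowly that
$\P(\hk^{\bD}\|\hbt^{\bD}\|_\infty\le\delta_n^2)\to1$ for both choices of $\bD$. Fix
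$\eps>0$, and cover $\cS_n$ by the compact sets
\[
 S_r=\{\bt\in\cS_n:\ |R^{\bg}(\bt)-r|\le\eps\},\qquad r\in\eps\mathbb Z\cap[0,1].
\]
They do not depend on the samples. Let $\mathcal E$ be the event on which:
\begin{enumerate}
\item[$(a)$] $\hk^{\bD}\le K$, $\ \|\bv^{0,\by}\|_2\le C_0/\sqrt n$ and
$\hk^{\bD}\|\hbt^{\bD}\|_\infty\le\delta_n^2$, for both choices of $\bD$;
\item[$(b)$] $|\min_{S_r}L_t^{\bX}-\min_{S_r}L_t^{\bG}|\le(\eps/C_0)^2$, for all nonempty
$S_r$ and all $t\in\eps\mathbb Z\cap[0,K]$.
\end{enumerate}
The number of pairs $(r,t)$ is bounded in $n$. Hence $\P(\mathcal E)\to1$, by
\eqref{eq:dual}, Lemma~\ref{lem:bounds} and
Propositions~\ref{prop:dual} and~\ref{prop:erm}. We work on $\mathcal E$, with $n$ so
large that $\delta_n\le\eps$.

Suppose that $\hk^{\bX}\ge\eps$. Then $\hbt^{\bX}\in\cS_n$ by $(a)$, so
$\hbt^{\bX}\in S_r$ for some $r$. For $t=\eps\lfloor\hk^{\bX}/\eps\rfloor$ we have
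$L_t^{\bX}(\hbt^{\bX})=0$. By $(b)$, some $\bt\in S_r$ has
$C_0L_t^{\bG}(\bt)^{1/2}\le\eps$. Applying \eqref{eq:overlap} to $\bG$, we find that
this unit vector satisfies
\begin{equation}\label{eq:key}
 \hk^{\bG}\ip{\hbt^{\bG}}{\bt}\ge\hk^{\bX}-2\eps,
 \qquad
 |R^{\bg}(\bt)-R^{\bg}(\hbt^{\bX})|\le2\eps .
\end{equation}
In particular $\hk^{\bG}\ge\hk^{\bX}-2\eps$, which is also trivially true when
$\hk^{\bX}<\eps$. Exchanging the roles of $\bX$ and $\bG$ gives
\begin{equation}\label{eq:close}
 |\hk^{\bX}-\hk^{\bG}|\le2\eps\quad\text{on }\mathcal E .
\end{equation}
Thus $\hk^{\bX}-\hk^{\bG}\to0$ in probability. To pass to $L^1$, note that
$0\le\hk^{\bD}\le\|\bd_1\|_2$ and $\E\|\bd_1\|_2^2\le Cn$, while $\hk^{\bD}\le K$ w.o.p.
By Cauchy--Schwarz, $\E[\hk^{\bD}\mathbf 1\{\hk^{\bD}>K\}]\to0$. Bounded convergence
finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:test}: Universality of the test error}

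Take $\eps\le\kappa_0/3$ and work on $\mathcal E\cap\{\hk^{\bG}\ge\kappa_0\}$. By
\eqref{eq:close}, $\hk^{\bX}\ge\hk^{\bG}-2\eps\ge\eps$. So $\hbt^{\bX}\in\cS_n$, and some
unit vector $\bt$ satisfies \eqref{eq:key}. It follows that
$\ip{\hbt^{\bG}}{\bt}\ge1-4\eps/\kappa_0$, that is,
$\|\hbt^{\bG}-\bt\|_2^2\le8\eps/\kappa_0$. Proposition~\ref{prop:test} now gives
\begin{align*}
 |R^{\bX}-R^{\bG}|
 &\le|R^{\bx}(\hbt^{\bX})-R^{\bg}(\hbt^{\bX})|+|R^{\bg}(\hbt^{\bX})-R^{\bg}(\bt)|
   +|R^{\bg}(\bt)-R^{\bg}(\hbt^{\bG})|\\
 &\le o(1)+2\eps+C(8\eps/\kappa_0)^{1/4}.
\end{align*}
The event has probability tending to one, $\eps$ is arbitrarily small, and test
errors lie in $[0,1]$. Hence $\E|R^{\bX}-R^{\bG}|\to0$. \qed

\section{Restricted strong convexity: Proof of Proposition~\ref{prop:dual}}
\label{sec:rsc}

Fix $j$, and let $\bM=\bD_j$ have rows $\bm m_i$. We show that w.o.p., with constants
that do not depend on $j$,
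\begin{equation}\label{eq:rsc}
 \sqrt n\,\|\bv\|_2\le C\big(\|\bM^{\sT}\bv\|_2+\|\bv\|_1\big)
 \qquad\text{for all }\bv\in\R^n .
\end{equation}
This suffices. Indeed $\|\bv^{j,\bs}\|_1=1$, and on $\Omega$ we have
$\|\bM^{\sT}\bv^{j,\bs}\|_2\le\|\bM^{\sT}\bs/n\|_2\le K$ for every $\bs$.

Let $\bv',\bv''$ be fixed unit vectors with disjoint supports. The vector
$\bM^{\sT}\bv'$ satisfies \eqref{eq:subg}. It is independent of $\bM^{\sT}\bv''$, whose
norm is at most $K\sqrt n$ on $\Omega$. Conditioning on $\bM^{\sT}\bv''$ gives
\[
 \P\Big(\Omega\cap\Big\{|\ip{\bM^{\sT}\bv'}{\bM^{\sT}\bv''}|>\frac n{8K}\Big\}\Big)
 \le2e^{-cn},\qquad c=c(K)>0 .
\]
Let $k=\lceil\eta n\rceil$, where $\eta\in(0,1/4)$ is so small that
$\binom nk^29^{2k}\le e^{cn/2}$ for large $n$. Take a union bound over pairs of
disjoint $k$-element supports and over $\frac14$-nets of their unit spheres. By
{\sf (F2)}, w.o.p.,
\[
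 |\ip{\bM^{\sT}\bv'}{\bM^{\sT}\bv''}|\le\frac n{4K}\|\bv'\|_2\|\bv''\|_2
\]
for all disjointly supported $\bv',\bv''$ with at most $k$ nonzero entries each. We
work on the intersection of this event with $\Omega$.

Suppose that $\bv$ has at most $k$ nonzero entries. Split it as $\bv'+\bv''$ by
assigning each coordinate according to a fair coin, and let $\E'$ average over the
coins. Since $\|\bv'\|_2\|\bv''\|_2\le\|\bv\|_2^2/2$,
\[
 \|\bM^{\sT}\bv\|_2^2
 =\sum_iv_i^2\|\bm m_i\|_2^2+4\,\E'\ip{\bM^{\sT}\bv'}{\bM^{\sT}\bv''}
 \ge\frac n{2K}\|\bv\|_2^2 .
\]
For general $\bv$, write $\bv=\bv_1+\bv_2$, where $\bv_1$ keeps the $k$ entries of
largest modulus. Then
$\|\bv_2\|_2^2\le\|\bv_2\|_\infty\|\bv\|_1\le\|\bv\|_1^2/(\eta n)$, and
\[
 \sqrt n\,\|\bv\|_2\le\sqrt{2K}\,\|\bM^{\sT}\bv_1\|_2+\sqrt n\,\|\bv_2\|_2
 \le\sqrt{2K}\,\|\bM^{\sT}\bv\|_2+\big(K\sqrt{2K}+1\big)\sqrt n\,\|\bv_2\|_2 .
\]
This proves \eqref{eq:rsc}. \qed

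\section{Universality of the averaged problem: Proof of Proposition~\ref{prop:erm}}
\label{sec:erm}

\paragraph{Step I: A soft minimum.}
Let $\ell(u)=(t-u)_+^2$, and fix $\eps,\beta>0$. Take an $\eps$-net $N\subseteq S$ of
at most $(1+2/\eps)^p$ points, and define
\[
 \Phi(\ba_1,\dots,\ba_n)=-\frac1{\beta n}\log\sum_{\bt\in N}
 \exp\Big(-\beta\sum_{i=1}^n\ell(\ip{\ba_i}{\bt})\Big).
\]
Let $\Phi^{\bD}$ be its value at $\ba_i=y_i\bd_i$. On $\Omega$, the function
$(L_t^{\bD})^{1/2}$ is $K$-Lipschitz and at most $t+K$ on the unit ball. Therefore
\[
 \Big|\Phi^{\bD}-\min_SL_t^{\bD}\Big|\le2K(t+K)\eps+\frac{p\log(1+2/\eps)}{\beta n}.
\]
The right side is as small as we wish if we take $\eps$ small and then $\beta$ large.
So it suffices to show that $\Phi^{\bX}-\Phi^{\bG}\to0$ in probability for fixed
$\eps$ and $\beta$. Constants below may depend on $t$ and $\beta$.

\paragraph{Step II: The effect of one sample.}
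Let $\ba_1,\dots,\ba_n$ be independent, each distributed as $\ba^{\bx}$ or as
$\ba^{\bg}$. Let $\Phi_i$ be $\Phi$ with the $i$th loss term omitted. Then
\begin{equation}\label{eq:addone}
 \Phi-\Phi_i=-\frac{\log V_\pi(\ba_i)}{\beta n},\qquad
 V_\pi(\ba):=\sum_{\bt\in N}\pi(\bt)\,e^{-\beta\ell(\ip{\ba}{\bt})}\in(0,1].
\end{equation}
Here $\pi$ is the probability measure on $N$ proportional to
$\exp(-\beta\sum_{l\ne i}\ell(\ip{\ba_l}{\bt}))$, which is independent of $\ba_i$.

For any fixed probability measure $\pi$ on $N$, Jensen's inequality gives
$0\le-\log V_\pi(\ba)\le\beta\sum_{\bt}\pi(\bt)\ell(\ip{\ba}{\bt})$. Hence, by
\eqref{eq:subg},
\begin{equation}\label{eq:second}
 \E\big(\log V_\pi(\ba_i)\big)^2
 \le\beta^2\max_{\bt\in N}\E\big(t+|\ip{\ba_i}{\bt}|\big)^4\le C .
\end{equation}
By {\sf (F3)}, $\Var\Phi^{\bD}\le C/n$, so it remains to compare the means. Change the
law of $\ba_i$ from that of $\ba^{\bx}$ to that of $\ba^{\bg}$, one index at a time.
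The $i$th change affects neither $\Phi_i$ nor $\pi$. Summing \eqref{eq:addone} over
the $n$ changes gives
\begin{equation}\label{eq:swap}
 |\E\Phi^{\bX}-\E\Phi^{\bG}|\le\frac1\beta\,
 \sup_\pi\big|\E\log V_\pi(\ba^{\bx})-\E\log V_\pi(\ba^{\bg})\big| ,
\end{equation}
where the supremum is over all probability measures on $N$.

\paragraph{Step III: Moments.}
For each integer $k\ge1$,
\[
 \E V_\pi(\ba)^k=\sum_{\bt_1,\dots,\bt_k\in N}\pi(\bt_1)\cdots\pi(\bt_k)\
 \E\prod_{l=1}^ke^{-\beta\ell(\ip{\ba}{\bt_l})}.
\]
The product is a bounded continuous function of $k$ projections. So
Lemma~\ref{lem:clt} shows that
\[
 \sup_\pi\big|\E\,q(V_\pi(\ba^{\bx}))-\E\,q(V_\pi(\ba^{\bg}))\big|\to0
\]
for every polynomial $q$. By the Weierstrass theorem, the same holds for every
continuous $q$ on $[0,1]$. Take $q(v)=\log\max(v,e^{-M})$ with $M>0$. Since
$|q(v)-\log v|\le(\log v)^2/M$, the bound \eqref{eq:second} shows that the right side
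of \eqref{eq:swap} is at most $o(1)+C/M$. Let $n\to\infty$ and then
$M\to\infty$. \qed

\section{Delocalization of the classifier: Proof of Proposition~\ref{prop:deloc}}
\label{sec:deloc}

In this section $\bW$ is random. Fix $\eps>0$, on which constants may depend, and
define the events
\[
 B_j(\bs)=\Big\{\|\bv^{j,\bs}\|_2\le C_0/\sqrt n,\quad
 |\ip{\bv^{j,\bs}}{\bD\be_j}|>\eps\Big\}.
\]
By \eqref{eq:coord} and Proposition~\ref{prop:dual}, it suffices to prove that
$\P\big(\bigcup_{j=1}^pB_j(\by)\big)\to0$.

\paragraph{Random features.}
In the notation \eqref{eq:unified}, $\bD\be_j=\sigma_0(\bZ\bw_j)+\mu\bH\be_j$. Let
$m(\bz)=\E_{\bw}\sigma_0(\ip{\bw}{\bz})$, with $\bw$ uniform on the sphere. The function
$m$ is $(C/\sqrt d)$-Lipschitz, because
$\E_{\bw}|\ip{\bw}{\bz-\bz'}|\le\|\bz-\bz'\|_2/\sqrt d$. Also
$\E m(\bz_i)=\E\sigma_0(G)=0$. By {\sf (F1)}, the event
\[
 \Omega_{\bZ}=\Big\{\|\bZ\|_\op\le C\sqrt n,\quad\max_i|m(\bz_i)|\le\eps/3\Big\}
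\]
holds w.o.p.

Condition on $\bZ$, on $\by$, and on $(\bw_l,\bH\be_l)_{l\ne j}$. This fixes
$\bv=\bv^{j,\by}$, and it does not change the law of $(\bw_j,\bH\be_j)$. Suppose that
$\Omega_{\bZ}$ holds and that $\|\bv\|_2\le C_0/\sqrt n$. Then
$\ip{\bv}{\sigma_0(\bZ\bw_j)}$ is a $C$-Lipschitz function of $\bw_j$. Its mean
$\sum_iv_im(\bz_i)$ has modulus at most $\eps/3$, since $\|\bv\|_1=1$. The other term,
$\mu\ip{\bv}{\bH\be_j}$, is a centered Gaussian of variance at most $C/n$. By
{\sf (F1)}, $\P(B_j(\by)\cap\Omega_{\bZ})\le4e^{-cn}$. A union bound over $j$ completes
this case.

\paragraph{Independent features.}
The column $\bD\be_j$ is independent of $\bD_j$, and its entries are independent,
centered and subgaussian. So for each fixed $\bs$,
\begin{equation}\label{eq:fixedlabel}
 \P\big(B_j(\bs)\,\big|\,\bD_j\big)\le2e^{-c_1n},\qquad c_1=\eps^2/(2\nu^2C_0^2).
\end{equation}
The true labels do depend on this column. We show that it changes so few of them that
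a union bound over $\bs$ is enough.

Generate the labels from i.i.d.\ variables $U_i$, uniform on $[0,1]$ and independent
of $\bD$, and define a second sign vector $\by^j$ alongside them:
\[
 y_i=+1\iff U_i\le f(\ip{\bd_i}{\bt^\star}),\qquad
 y^j_i=+1\iff U_i\le f(\ip{\bd_i}{\bt^\star}-D_{ij}\theta^\star_j).
\]
The variable $\ip{\bd_i}{\bt^\star}$ is bounded in $L^2$, and
$D_{ij}\theta_j^\star\to0$ in $L^2$ uniformly in $i,j$. As $f$ is bounded and uniformly
continuous on compact sets, $\max_{i,j}\P(y_i\ne y_i^j)\to0$.

Choose $\eta\in(0,1)$ with $\eta\log(e/\eta)\le c_1/2$. Let $\mathcal B_j$ be the Hamming
ball of radius $\eta n$ around $\by^j$. It has at most
$(e/\eta)^{\eta n}\le e^{c_1n/2}$ elements. The events $\{y_i\ne y_i^j\}$ are independent
over $i$, so Hoeffding's inequality gives $\P(\by\notin\mathcal B_j)\le e^{-\eta^2n/2}$
for large $n$. The ball is determined by $\bD_j$ and the $U_i$, and
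\eqref{eq:fixedlabel} still holds if we also condition on the $U_i$. Therefore
\[
 \P\big(B_j(\by)\big)\le\P(\by\notin\mathcal B_j)
 +\P\Big(\bigcup_{\bs\in\mathcal B_j}B_j(\bs)\Big)\le e^{-\eta^2n/2}+2e^{-c_1n/2}.
\]
A union bound over $j$ completes the proof. \qed

\section{Test error of a fixed vector: Proof of Proposition~\ref{prop:test}}
\label{sec:test}

The covariance of $\bg$ is $\mu_1^2\bW\bW^{\sT}+\mu_2^2\bI_p$ or $\bm\Sigma$, and its
spectrum lies in $[c,C]$. Hence $\P(|\ip{\bg}{\bt}|\le\tau)\le C\tau$ for all unit
vectors $\bt$ and all $\tau>0$.

Choose continuous functions $\varphi_\pm$ with
$\mathbf 1_{(-\infty,-\tau]}\le\varphi_-\le\mathbf 1_{(-\infty,0]}\le\varphi_+
\le\mathbf 1_{(-\infty,\tau]}$. Applying Lemma~\ref{lem:clt} to them gives
$\sup_{\cS_n}|R^{\bx}-R^{\bg}|\le C\tau+o(1)$. Letting $\tau\to0$ proves the first claim.

If exactly one of $\bt,\bt'$ errs on a sample, then
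$|\ip{\bg}{\bt}|\le|\ip{\bg}{\bt-\bt'}|$. By Markov's inequality,
\[
 |R^{\bg}(\bt)-R^{\bg}(\bt')|
 \le\P\big(|\ip{\bg}{\bt}|\le\tau\big)+\P\big(|\ip{\bg}{\bt-\bt'}|>\tau\big)
 \le C\tau+C\|\bt-\bt'\|_2/\tau .
\]
Taking $\tau=\|\bt-\bt'\|_2^{1/2}$ proves the second claim. \qed

\appendix
\section{Auxiliary lemmas}\label{sec:aux}

\subsection{High probability bounds: Proof of Lemma~\ref{lem:bounds}}\label{sec:bounds}

Suppose that a matrix $\bM$ has both dimensions $O(n)$, and that its rows are
independent and satisfy a bound of the form \eqref{eq:subg}. For unit vectors
$\bv,\bv'$, the variable $\ip{\bv}{\bM\bv'}$ is then subgaussian with constant parameter.
By {\sf (F2)} and a union bound, $\|\bM\|_\op\le C\sqrt n$ w.o.p. By {\sf (F1)}, this
applies to $\bZ$ and to $\sqrt d\,\bW$. The same fact gives
$\P(|\ip{\bw_j}{\bw_l}|>d^{-2/5})\le2e^{-cd^{1/5}}$ for $j\ne l$. Thus $\bW\in\cW_n$ w.o.p.

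Now fix $\bW\in\cW_n$. By \eqref{eq:unified}, $\bd_i$ is a $C$-Lipschitz function of
$(\bz_i,\bh_i)$. It is centered, and $\E\|\bd_i\|_2^2=p(\mu_1^2+\mu_2^2)$. Applying
{\sf (F1)} to $\ip{\bd_i}{\bt}$ gives \eqref{eq:subg}. Applying it to $\|\bd_i\|_2$ gives
$(\E\|\bd_i\|_2)^2\ge p(\mu_1^2+\mu_2^2)-C$, and then $\|\bd_i\|_2^2\ge cn$ w.o.p.

For independent features, \eqref{eq:subg} is immediate. Bernstein's inequality for
$\sum_jD_{ij}^2$ gives $\|\bd_i\|_2^2\ge cn$ w.o.p.

In both models, the first paragraph now bounds $\|\bD\|_\op$. By \eqref{eq:subg},
$\max_{i,j}D_{ij}^2\le\sqrt n$ w.o.p. So all rows of all the $\bD_j$ have squared norm at
least $cn-\sqrt n$ w.o.p. It remains to take $K$ large enough. \qed

\subsection{Asymptotic Gaussianity: Proof of Lemma~\ref{lem:clt}}

Let $\bxi^{\bx}=(\xi_0,\ip{\bx}{\bt_1},\dots,\ip{\bx}{\bt_k})$, where $\xi_0$ is the
argument of $f$ in the law of the label. Define $\bxi^{\bg}$ in the same way. The two
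expectations in the lemma equal $\E\widetilde\varphi(\bxi^{\bx})$ and
$\E\widetilde\varphi(\bxi^{\bg})$, for the bounded continuous function
\[
 \widetilde\varphi(\xi_0,\bm u)=f(\xi_0)\varphi(\bm u)+(1-f(\xi_0))\varphi(-\bm u).
\]
Suppose that the lemma fails. Then their difference stays away from zero along a
subsequence, for some choice of $\bt_l\in\cS_n$ (and of $\bW\in\cW_n$). The vector
$\bxi^{\bg}$ is a centered Gaussian with bounded covariance, so it converges in law along
a further subsequence. By L\'evy's continuity theorem, we reach a contradiction once we
show that
\begin{equation}\label{eq:char}
 \E e^{\ii\ip{\bb}{\bxi^{\bx}}}-\E e^{\ii\ip{\bb}{\bxi^{\bg}}}\to0
 \qquad\text{for each fixed }\bb=(b_0,\dots,b_k).
\end{equation}
Put $\bt=\sum_{l=1}^kb_l\bt_l$, so that $\|\bt\|_2\le C$ and $\|\bt\|_\infty\to0$.

\paragraph{Independent features.}
Let $\bm\zeta=\bt+b_0\bt^\star$. Both characteristic functions factor over the
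coordinates, and $x_j$ and $g_j$ have the same first two moments. By Taylor's formula,
the difference in \eqref{eq:char} has modulus at most
\[
 \sum_j\big|\E e^{\ii\zeta_jx_j}-\E e^{\ii\zeta_jg_j}\big|
 \le C\sum_j|\zeta_j|^3\le C\|\bm\zeta\|_\infty\|\bm\zeta\|_2^2\to0 .
\]

\paragraph{Random features.}
Here $\ip{\bb}{\bxi^{\bx}}=F(\bz):=\ip{\bt}{\sigma(\bW\bz)}+b_0\ip{\bbeta^\star}{\bz}$, and
$\E F=0$. Let $v=\Var F$. The gradient
\[
 \nabla F(\bz)=\bW^{\sT}\operatorname{diag}(\bt)\,\sigma'(\bW\bz)+b_0\bbeta^\star
\]
has norm at most $C$ and is $C\|\bt\|_\infty$-Lipschitz. Consequently
\[
 T=\int_0^1\ip{\nabla F(\bz_u)}{\nabla F(\bz)}\,{\rm d}u
\]
is a $C\|\bt\|_\infty$-Lipschitz function of $(\bz,\bz')$. We have $\E T=v$ by
{\sf (F4)}, and so $\E|T-v|\le C\|\bt\|_\infty$ by {\sf (F1)}.

Let $\chi(\lambda)=\E e^{\ii\lambda F}$. Applying {\sf (F4)} to the real and imaginary
parts of $H=e^{\ii\lambda F}$ gives
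$\chi'(\lambda)=\ii\,\E[Fe^{\ii\lambda F}]=-\lambda\E[Te^{\ii\lambda F}]$. Thus
$|\chi'(\lambda)+\lambda v\chi(\lambda)|\le C\|\bt\|_\infty$ on $[0,1]$. Integrating the
derivative of $e^{v\lambda^2/2}\chi(\lambda)$ over this interval, we obtain
\[
 |\E e^{\ii F}-e^{-v/2}|\le C\|\bt\|_\infty\to0 .
\]

It remains to compare $v$ with the variance of the centered Gaussian
$\ip{\bb}{\bxi^{\bg}}$. We have $\E\sigma(G)=0$ and $\E[(G^2-1)\sigma(G)]=\E\sigma''(G)=0$.
So, in terms of the orthonormal Hermite polynomials,
$\sigma(u)=\mu_1u+\sum_{m\ge3}c_m{\rm He}_m(u)$, with $\sum_{m\ge3}c_m^2=\mu_2^2$. For unit
vectors $\bw,\bw'$,
\[
 \E\big[{\rm He}_m(\ip{\bw}{\bz})\,{\rm He}_{m'}(\ip{\bw'}{\bz})\big]
 =\mathbf 1\{m=m'\}\ip{\bw}{\bw'}^m .
\]
It follows that
\[
 v=\|\mu_1\bW^{\sT}\bt+b_0\bbeta^\star\|_2^2+\mu_2^2\|\bt\|_2^2
 +\sum_{j\ne l}\theta_j\theta_l\sum_{m\ge3}c_m^2\ip{\bw_j}{\bw_l}^m .
\]
The first two terms add up to $\Var\ip{\bb}{\bxi^{\bg}}$. For $\bW\in\cW_n$, the last has
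modulus at most $\mu_2^2d^{-6/5}\|\bt\|_1^2\le Cp\,d^{-6/5}\to0$. This proves
\eqref{eq:char}. \qed

\end{document}
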